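\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}

\title[Uniqueness of regular algebras of dimension four]
{Uniqueness Theorems for Artin-Schelter Regular Algebras of Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

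\begin{abstract}
A noetherian Artin-Schelter regular PI algebra of dimension four is shown to be determined by its graded center and its Brauer class. Its matrix rings are the only $\NN$-graded noncommutative crepant resolutions in that class. Without a polynomial identity, two quantum projective three-spaces that are equivalent graded orders are conjugate.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Artin-Schelter regular algebras of dimension three were classified by showing that each one can be recovered from commutative geometric data \cite{AS,ATV1}. In dimension four there is a large and growing stock of examples, among them the 26 families of double extensions of Zhang and Zhang \cite{ZZ} and the 91 families recently found by Ingalls \cite{In}. Zhang and Zhang point out the need for invariants that tell such algebras apart. Our main theorem supplies a complete invariant for those which satisfy a polynomial identity.

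Let $A$ be a noetherian regular PI algebra. By \cite{SZ} it is a domain, a finite module over its center $Z$, and a maximal order. Its quotient division algebra defines a class $\alpha$ in the Brauer group of the fraction field of $Z$. The pair $(Z,\alpha)$ is commutative data, and one may ask how many good orders belong to it. For local rings of dimension two this problem goes back to Ramras \cite{Ra}. In dimension three, Chan and Ingalls \cite{CI} proved that a local Cohen-Macaulay maximal order of global dimension three is Morita equivalent to every other Cohen-Macaulay maximal order in its quotient ring. Some homological hypothesis is needed in such statements \cite{AC}.

The problem is also a twisted form of Van den Bergh's conjecture that the noncommutative crepant resolutions of a singularity are derived equivalent \cite{VdB,SV}. That conjecture holds in dimension three \cite{IW}. The three-dimensional arguments rest on the fact that reflexive modules have projective dimension at most one, and this fails in dimension four. We prove the following.

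\begin{theorem}
\label{thm0.1}
Let $A$ be a noetherian Artin-Schelter regular PI algebra of dimension four, with center $Z$ and Brauer class $\alpha$. Let $B$ be an $\NN$-graded maximal $Z$-order in a central simple algebra of class $\alpha$, and suppose that $B$ is a Cohen-Macaulay $Z$-module.
\begin{enumerate}
\item
If $B$ is a domain, then $B\cong A$ as graded $Z$-algebras.
\item
If $B$ has global dimension four, then $B\cong M_n(A)$ as graded $Z$-algebras, for some $n$.
\item
Let $A'$ be another noetherian Artin-Schelter regular PI algebra of dimension four, with center $Z'$ and class $\alpha'$. Every graded isomorphism $Z\to Z'$ taking $\alpha$ to $\alpha'$ extends to a graded isomorphism $A\to A'$.
\end{enumerate}
\end{theorem}

There is no restriction on the characteristic or on the degrees of the generators. The orders in (b) are the $\NN$-graded noncommutative crepant resolutions of $(Z,\alpha)$, and the conclusion is stronger than derived equivalence. Part (c) reduces the isomorphism problem to commutative algebra. It also describes the graded automorphism group in terms of the center (Corollary \ref{cor5.1}); the determination of this group is one of the questions raised in \cite{ZZ}.

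The method does not depend on having a large center. We call a noetherian Artin-Schelter regular algebra of dimension four a {\it quantum $\PP^3$} if it is Auslander regular and Cohen-Macaulay. The last two conditions are automatic for PI algebras \cite{SZ}, and they hold for all double extensions of type (14641) by \cite[Theorem 0.1]{ZZ}.

\begin{theorem}
\label{thm0.2}
Let $A$ be a quantum $\PP^3$ with graded quotient ring $Q$.
\begin{enumerate}
\item
If a quantum $\PP^3$ $B\subset Q$ is equivalent to $A$ as a graded order, then $B=uAu^{-1}$ for a homogeneous $u\in Q$.
\item
Let $M\neq0$ be a finitely generated reflexive graded $A$-module such that $\Ext^1_A(M,M)$ is finite dimensional. If $\End_A(M)$ is generalized regular of dimension four \textup{(}Definition \ref{def1.3}\textup{)}, then $M$ is free.
\end{enumerate}
\end{theorem}

The same ideas give a form of purity of the branch locus.

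\begin{proposition}
\label{prop0.3}
Let $A$ be a quantum $\PP^3$ which is a graded subalgebra of a connected graded domain $B$, with $B_A$ finitely generated and reflexive. If $\End_A(B_A)$ is a free left $B$-module on generators of degree zero, then $B=A$.
\end{proposition}

The hypothesis on $\End_A(B_A)$ holds when $A=B^H$ for a homogeneous action of a finite dimensional Hopf algebra $H$ whose Auslander map $B\#H\to\End_A(B)$ is bijective; see \cite{BHZ} for this map.

These theorems do not classify the regular algebras of dimension four, and they take the noetherian property as given. They also leave the following questions open.
\begin{enumerate}
\item
Which pairs $(Z,\alpha)$ come from a regular algebra?
\item
Does Theorem \ref{thm0.1}(b) hold for orders that are not $\NN$-graded?
\item
Does Theorem \ref{thm0.1}(c) hold in dimension five or more?
\end{enumerate}

Section 1 fixes terminology. In Section 2 we give a numerical test for a reflexive module to be free, and deduce Theorem \ref{thm0.2}(a) and Proposition \ref{prop0.3}. Section 3 proves Theorem \ref{thm0.2}(b) by computing one determinant in two ways. Theorem \ref{thm0.1} is proved in Section 4, and Section 5 contains consequences and remarks.

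\section{Definitions}

The base field $k$ is algebraically closed. Modules are graded, and are right modules unless we say otherwise. The groups $\Hom$ and $\Ext$ include maps of all degrees. We write $M(s)_j=M_{s+j}$ and $H_M(t)=\sum_j(\dim M_j)t^j$.

A connected graded algebra $A$ is {\it Artin-Schelter regular of dimension four} if it has global dimension four and finite GK-dimension, and if on both sides $\Ext^i_A(k,A)$ is zero for $i\neq4$ and is $k(\ell)$ for $i=4$. Suppose $A$ is also noetherian. The {\it grade} $j(M)$ of a finitely generated module is the least $i$ with $\Ext^i_A(M,A)\neq0$. Then $A$ is {\it Auslander regular} if submodules of $\Ext^i_A(M,A)$ always have grade at least $i$, and {\it Cohen-Macaulay} if $j(M)+\GKdim M=\GKdim A$ for all $M\neq0$. Both conditions are imposed on both sides.

From now on $A$ is a quantum $\PP^3$, and $A$-modules are finitely generated. Taking $M=k$ gives $\GKdim A=4$. By \cite[Theorem 4.8]{Le}, $A$ is a domain; let $Q$ be its graded quotient ring. The two conditions above will be used in the form
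\begin{equation}
\label{E1.0.1}
\GKdim\Ext^i_A(M,A)\leq4-i,\qquad
\Ext^i_A(M,A)=0\ \text{ for }\ i<4-\GKdim M.
\tag{E1.0.1}
\end{equation}

The resolution of $k$ shows that $p(t):=1/H_A(t)$ lies in $\ZZ[t]$, with $p(0)=1$ and $p(t)=t^\ell p(1/t)$. In particular $\deg p=\ell>0$. For any module $M$, a finite free resolution shows that
$$q_M(t):=H_M(t)/H_A(t)=\sum_jm_jt^j$$
is a Laurent polynomial. The GK-dimension of $M$ is the order of the pole of $H_M$ at $t=1$; see \cite[Proposition 2.21]{ATV2} and \cite{StZ}.

\begin{definition}
\label{def1.1}
With $m_j$ as above, put
$$r(M)=\sum m_j,\qquad d(M)=-\sum jm_j,\qquad c(M)=\sum j^2m_j.$$
The {\it discriminant} of $M$ is $\Delta(M)=d(M)^2-r(M)c(M)$. If $r(M)>0$, the {\it slope} of $M$ is $\mu(M)=d(M)/r(M)$. A nonzero torsion-free module $M$ is {\it semistable} if $d(N)\leq\mu(M)r(N)$ for every submodule $N$.
\end{definition}

The functions $r,d,c$ are additive on exact sequences, and $r$ is the rank. We always write $t=e^{-x}$, and $O(\,\cdot\,)$ refers to $x\to0^+$. Thus
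\begin{equation}
\label{E1.1.1}
q_M(t)=r+dx+\tfrac12cx^2+O(x^3),\qquad
q_M(t)q_M(1/t)=r^2-\Delta x^2+O(x^3).
\tag{E1.1.1}
\end{equation}
So $\Delta$ is unchanged by shifts. If $M\neq0$, then $q_M$ is positive on $(0,1)$ and vanishes to order $4-\GKdim M$ at $t=1$. This has two consequences.
\begin{enumerate}
\item[(P1)]
If $M$ is torsion, then $d(M)\geq0$, with equality exactly when $\GKdim M\leq2$.
\item[(P2)]
If $\GKdim M\leq2$, then $c(M)\geq0$, with equality exactly when $\GKdim M\leq1$.
\end{enumerate}
By (P1), torsion-free modules of rank one are semistable.

Write $M^*=\Hom_A(M,A)$. If $M$ is torsion-free, then $M\to M^{**}$ is injective and its cokernel is $\Ext^2_A(-,A)$ of the Auslander transpose of $M$. Hence $\GKdim M^{**}/M\leq2$. Every dual module is a second syzygy, as one sees by dualizing a presentation. So a reflexive module $M$ has projective dimension at most two, and
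\begin{equation}
\label{E1.1.2}
\GKdim\Ext^1_A(M,A)\leq1,\qquad\dim_k\Ext^2_A(M,A)<\infty.
\tag{E1.1.2}
\end{equation}

\begin{definition}
\label{def1.2}
Let $B\subset Q$ be a graded subalgebra with graded quotient ring $Q$. It is {\it equivalent to $A$ as a graded order} if $aBb\subset A$ and $a'Ab'\subset B$ for some nonzero homogeneous $a,b,a',b'\in Q$.
\end{definition}

\begin{definition}
\label{def1.3}
A locally finite $\NN$-graded algebra $B$ is {\it generalized regular of dimension four} if, for every graded simple module $T$,
\begin{enumerate}
\item
$T$ has a finite resolution by finitely generated graded projective modules;
\item
$\Ext^i_B(T,B)=0$ for $i\neq4$, and $\Ext^4_B(T,B)$ is a graded simple left module.
\end{enumerate}
\end{definition}

If $e\in B_0$ is an idempotent with $BeB=B$, then $B$ has this property if and only if $eBe$ does.

\section{Reflexive modules in dimension four}

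We need an analogue of Bogomolov's inequality \cite{Bo}, and above all its case of equality. For rank one modules over noncommutative planes such results come from Serre duality \cite{DV,NS}. Here we use instead Horrocks' method of killing cohomology by extensions \cite{Ho,BH}. The piecewise linear functions that appear are familiar from Harder-Narasimhan polygons and from the simplest Boij-S\"oderberg inequalities \cite{ES}.

\begin{lemma}
\label{lem2.1}
Let $M$ be reflexive. There is a complex of finitely generated free modules $F_1\to F_0\to F_{-1}$ whose first map is injective, whose middle homology is $M$, and whose last map has a cokernel $T$ with $\GKdim T\leq1$.
\end{lemma}

\begin{proof}
Let $T=\Ext^1_A(M^*,A)$. It has GK-dimension at most one by \eqref{E1.1.2}. A finite set of homogeneous generators of $T$ defines an extension of left modules
$$0\to G\to X\to M^*\to0$$
with $G$ free and with surjective connecting map $G^*\to T$. Therefore $\Ext^1_A(X,A)=0$, and
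$$0\to M\to X^*\to G^*\to T\to0$$
is exact. If $P_\bullet$ is a free resolution of $X$, then $0\to X^*\to P_0^*\to P_1^*\to P_2^*$ is exact. So $X^*$ is a third syzygy, and it has a free resolution $0\to F_1\to F_0\to X^*\to0$. Take $F_{-1}=G^*$.
\end{proof}

For a real number $s$ put $\theta_s=d+sr$ and $s_+=\max(s,0)$. For a free module $F=\bigoplus_aA(-j_a)$ put $\theta_s^+(F)=\sum_a(s-j_a)_+$.

\begin{lemma}
\label{lem2.2}
Let $F$ be free and let $M$ be semistable of rank $r$ and slope $\mu$.
\begin{enumerate}
\item
Every submodule $N\subset M$ satisfies $\theta_s(N)\leq r(s+\mu)_+$.
\item
The maximum of $\theta_s$ on submodules of $F$ is $\theta_s^+(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\theta_s(N)\leq r(N)(s+\mu)$ and $0\leq r(N)\leq r$.

(b) A submodule of $F$ has a filtration whose factors embed in the successive $A(-j_a)$. These are semistable of slope $-j_a$, so (a) gives the upper bound. It is attained by the sum of the $A(-j_a)$ with $j_a<s$.
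\end{proof}

\begin{proposition}
\label{prop2.3}
Let $M$ be reflexive and semistable, of rank $r$ and slope $\mu$. Then $\Delta(M)\geq0$. If $\Delta(M)=0$, then $\mu\in\ZZ$ and $M\cong A(\mu)^{\oplus r}$.
\end{proposition}

\begin{proof}
Take the complex of Lemma \ref{lem2.1} and write
$$\sum_jn_jt^j=q_{F_0}-q_{F_1}-q_{F_{-1}}=q_M-q_T.$$
Since $r,d,c$ vanish on $T$, we may compute $r(M),d(M),c(M)$ from the $n_j$. Any submodule of $F_0$ has a filtration whose three factors embed in $F_1$, $M$ and $F_{-1}$. By Lemma \ref{lem2.2},
$$\theta_s^+(F_0)\leq\theta_s^+(F_1)+r(s+\mu)_++\theta_s^+(F_{-1}).$$
In other words the continuous function
$$\varphi(s)=r(s+\mu)_+-\sum_jn_j(s-j)_+$$
is nonnegative. It vanishes for $|s|\gg0$, because $\sum n_j=r$ and $\sum jn_j=-r\mu$. For large $R$,
$$2\int_{-\infty}^{R}\varphi(s)\,ds=r(R+\mu)^2-\sum_jn_j(R-j)^2=r\mu^2-c(M)=\frac{\Delta(M)}{r}.$$
Hence $\Delta(M)\geq0$.

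Suppose $\Delta(M)=0$. Then $\varphi=0$. Comparing the jumps of the derivatives gives $\mu\in\ZZ$ and $\sum n_jt^j=rt^{-\mu}$. After a shift we may assume $\mu=0$. Then $c(M)=0$ and $H_M=rH_A+H_T$, so there is a nonzero $m\in M_0$.

Let $N/mA$ be the torsion submodule of $M/mA$. Semistability gives $d(N/mA)=d(N)\leq0$, so $\GKdim N/mA\leq2$ by (P1). By \eqref{E1.0.1} the inclusion $A\cong mA\subset N$ splits. As $N$ is torsion-free, $N=mA$. Thus $M'=M/mA$ is torsion-free, and we are done if $r=1$.

Let $r>1$ and argue by induction. The module $M'$ has $d=c=0$. It is semistable, because taking inverse images in $M$ does not change $d$. Put $C=M'^{**}/M'$. Since $\GKdim C\leq2$, intersecting a submodule of $M'^{**}$ with $M'$ changes neither $r$ nor $d$. So $M'^{**}$ is semistable of slope zero, and
$$0\leq\Delta(M'^{**})=-(r-1)c(C).$$
By (P2) we get $\GKdim C\leq1$ and $\Delta(M'^{**})=0$. By induction $M'^{**}\cong A^{\oplus(r-1)}$. Then $\Ext^1_A(M',A)\cong\Ext^2_A(C,A)=0$, so $M\cong A\oplus M'$. Hence $M'$ is reflexive, and $M\cong A^{\oplus r}$.
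\end{proof}

The next lemma lets us read $\Delta(M)$ from the Hilbert series of $\End_A(M)$.

\begin{lemma}
\label{lem2.4}
Let $M$ be reflexive and let $N$ be any $A$-module.
\begin{enumerate}
\item
$\Ext^2_A(M,N)$ is finite dimensional, and $H_{\Ext^1_A(M,N)}(t)=O(1/x)$.
\item
$H_{\Hom_A(M,N)}(t)/H_A(t)=q_M(1/t)q_N(t)+O(x^3)$. In particular,
$$H_{\End_A(M)}(t)/H_A(t)=r(M)^2-\Delta(M)x^2+O(x^3).$$
\item
If $\Ext^1_A(M,N)$ is finite dimensional, then
$$H_{\Hom_A(M,N)}(t)-q_M(1/t)q_N(t)H_A(t)\in\ZZ[t^{\pm1}].$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $P_\bullet$ is a finite free resolution of $M$, then $\Hom_A(P_\bullet,N)=N\otimes_AP_\bullet^*$. This gives a spectral sequence
$$\Tor^A_a(N,\Ext^b_A(M,A))\Rightarrow\Ext^{b-a}_A(M,N).$$
Resolving $N$ shows that each term on the left is a subquotient, as a graded vector space, of a finite sum of shifts of $\Ext^b_A(M,A)$. So (a) follows from \eqref{E1.1.2}. The Euler characteristic of $\Hom_A(P_\bullet,N)$ gives
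$$\sum_{i=0}^2(-1)^iH_{\Ext^i_A(M,N)}(t)=q_M(1/t)q_N(t)H_A(t).$$
Since $H_A$ has a pole of order four at $t=1$, parts (b) and (c) follow.
\end{proof}

\begin{proposition}
\label{prop2.5}
Let $B\subset Q$ be a graded subalgebra with $aBb\subset A$ for some nonzero homogeneous $a,b\in Q$. Then either $u^{-1}Bu\subset A$ for some nonzero homogeneous $u\in Q$, or
$$H_B(t)/H_A(t)\leq1-x^2+O(x^3).$$
\end{proposition}

\begin{proof}
The $A$-module $BbA$ lies in $a^{-1}A$, so it is finitely generated of rank one. Let $E\subset Q$ be its double dual. Left multiplication by $B$ preserves $BbA$, and therefore preserves $E$. Thus $B\subset\End_A(E)$. If $\Delta(E)=0$, then $E=uA$ by Proposition \ref{prop2.3}, and $u^{-1}Bu\subset A$. Otherwise $\Delta(E)$ is a positive integer and Lemma \ref{lem2.4}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}\textup{(a)}]
Apply Proposition \ref{prop2.5} twice, exchanging $A$ and $B$. In either alternative, each of $H_B/H_A$ and $H_A/H_B$ is at most $1+O(x^3)$. Their product is $1$, so the second alternative occurs for neither. Hence each algebra is conjugate to a subalgebra of the other. They then have the same Hilbert series, and the inclusion $u^{-1}Bu\subset A$ is an equality.
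\end{proof}

\begin{proof}[Proof of Proposition \ref{prop0.3}]
Let $\End_A(B_A)\cong B^{\oplus n}$ as a left $B$-module. Lemma \ref{lem2.4}(b) gives $nq_B(t)=q_B(1/t)q_B(t)+O(x^3)$. Since $q_B(1)\neq0$, we obtain $r(B)=n$ and $d(B)=c(B)=0$.

We claim that $B_A$ is semistable. By (P1) it is enough to show $d(N)\leq0$ when $B/N$ is torsion-free. Put $N'=(B/N)^{**}$, so that $d(N')=-d(N)$. Composition with $B\to N'$ embeds the left $B$-module $L=\Hom_A(N',B)$ in $B^{\oplus n}$. The domain $B$ has polynomial growth, so it is an Ore domain. Let $\rho$ be the rank of $L$ over $B$. A suitable coordinate projection embeds $L$ in $B^{\oplus\rho}$, and $L$ contains a free module of rank $\rho$. Thus $H_L/H_B$ is at most $\rho$ on $(0,1)$, and tends to $\rho$ as $t\to1$. On the other hand, Lemma \ref{lem2.4}(b) gives
$$H_L(t)/H_B(t)=r(N')-d(N')x+O(x^2).$$
Therefore $d(N')\geq0$, which proves the claim.

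By Proposition \ref{prop2.3}, $B_A\cong A^{\oplus n}$. Since $B_0=k$, we have $n=1$ and $B=A$.
\end{proof}

\section{The Hilbert matrix}

In Theorem \ref{thm0.2}(b) the module $M$ has arbitrary rank and need not be semistable, so Proposition \ref{prop2.3} does not apply to it directly. We show that $M$ has only one indecomposable summand up to isomorphism, and that this summand has rank one. The first lemma is the usual functional equation for matrix Hilbert series; compare \cite{RR}.

Let $M$ be as in Theorem \ref{thm0.2}(b). Let $M_1,\dots,M_v$ represent its indecomposable summands up to isomorphisms of degree zero. Put $B=\End_A(M_1\oplus\cdots\oplus M_v)$ and let $e_i\in B_0$ be the projection onto $M_i$. Then $B$ is generalized regular of dimension four. Up to shift, its graded simple modules are the one-dimensional tops $T_i$ of the projectives $e_iB$. Write $q_i,r_i,\mu_i$ for the invariants of $M_i$, and let $H(t)$ be the $v\times v$ matrix with entries
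$$H_{ij}(t)=H_{e_iBe_j}(t)=H_{\Hom_A(M_j,M_i)}(t).$$
The left module $\Ext^4_B(T_j,B)$ is one-dimensional. Let $-\ell_j$ be its degree, and let $e_{\pi(j)}$ be the idempotent that acts on it as the identity.

\begin{lemma}
\label{lem3.1}
The map $\pi$ is a permutation, and the following hold.
\begin{enumerate}
\item
$D(t):=1/\det H(t)$ is an integer polynomial of degree $\sum_j\ell_j$, with $D(0)=\pm1$.
\item
$H_{\pi(j),i}(t)=t^{-\ell_j}H_{ij}(1/t)$ as rational functions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_{jm}(t)$ be the sum of the terms $(-1)^at^s$, one for each summand $e_mB(-s)$ in position $a$ of the minimal projective resolution of $T_j$. Since $B$ is $\NN$-graded, $C_{jm}\in\ZZ[t]$. Multiplying the resolution by $e_i$ and taking Hilbert series gives $C(t)H(t)=I$. So $D=\det C$ lies in $\ZZ[t]$ and is a unit of $\ZZ[[t]]$. Hence $D(0)=\pm1$.

Now apply $\Hom_B(-,B)$ to the resolution and multiply by $e_i$ on the left. This gives
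$$C(1/t)H(t)^{T}=\Lambda(t),\qquad\text{where }\ \Lambda_{ji}=t^{-\ell_j}\delta_{i,\pi(j)}.$$
The left side is invertible, so $\pi$ is a permutation. Taking determinants, we get $D(t)=\pm t^{\sum\ell_j}D(1/t)$, which proves (a). Part (b) is the $(i,\pi(j))$ entry of $H(t)^T=H(1/t)\Lambda(t)$.
\end{proof}

\begin{lemma}
\label{lem3.2}
We have $\ell_j-\ell=\mu_{\pi(j)}-\mu_j$ for all $j$. Consequently $\deg D=v\ell$.
\end{lemma}

\begin{proof}
Put $R_{ij}=H_{ij}/H_A$. This is a rational function, and by Lemma \ref{lem2.4}(b) its expansion at $t=1$ begins
$$R_{ij}(t)=r_ir_j\bigl(1+(\mu_i-\mu_j)x+\cdots\bigr).$$
Since $H_A(1/t)=t^\ell H_A(t)$, Lemma \ref{lem3.1}(b) reads $R_{\pi(j),i}(t)=t^{\ell-\ell_j}R_{ij}(1/t)$. Logarithmic differentiation at $x=0$ gives
$$\mu_{\pi(j)}-\mu_i=(\ell_j-\ell)-(\mu_i-\mu_j).$$
This is the first assertion. Summing over $j$ gives $\sum\ell_j=v\ell$.
\end{proof}

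\begin{lemma}
\label{lem3.3}
The polynomial $D$ divides $p$ in $\ZZ[t]$.
\end{lemma}

\begin{proof}
Each $\Ext^1_A(M_j,M_i)$ is finite dimensional. By Lemma \ref{lem2.4}(c),
$$H(t)=\frac1{p(t)}\bigl(q_i(t)q_j(1/t)\bigr)_{ij}+L(t),$$
where $L$ has entries in $\ZZ[t^{\pm1}]$. The first matrix on the right has rank one. So when the determinant is expanded multilinearly in the columns, every term using two columns of that matrix vanishes. Hence $p/D=p\det H$ lies in $\ZZ[t^{\pm1}]$. It is also a power series, so it lies in $\ZZ[t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}\textup{(b)}]
Lemmas \ref{lem3.2} and \ref{lem3.3} give $v\ell\leq\deg p=\ell$. Therefore $v=1$ and $D=\pm p$. Hilbert series have nonnegative coefficients, so $H_{\End_A(M_1)}=H_A$. By Lemma \ref{lem2.4}(b), $M_1$ has rank one and discriminant zero. It is free by Proposition \ref{prop2.3}, and $M$ is a direct sum of copies of $M_1$.
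\end{proof}

\section{Cohen-Macaulay maximal orders}

In this section $A$ is a noetherian Artin-Schelter regular PI algebra of dimension four. We use the following theorem of Stafford and Zhang \cite{SZ}: a noetherian connected graded PI algebra of finite global dimension is an Auslander regular, Cohen-Macaulay domain, is a maximal order, and is a finite module over its center. Thus $A$ is a quantum $\PP^3$, and its center $Z$ is a finitely generated graded domain of dimension four.

Let $K$ be the fraction field of $Z$ and let $\alpha=[A\otimes_ZK]\in\Br K$. Fix a graded Noether normalization $S=k[z_1,\dots,z_4]\subset Z$. A graded $Z$-order is Cohen-Macaulay over $Z$ exactly when it is free over $S$.

\begin{lemma}
\label{lem4.1}
The algebra $A$ is free over $S$.
\end{lemma}

\begin{proof}
This is well known, and the proof is short. Let $P_\bullet$ be the Koszul complex of $z_1,\dots,z_4$ on $A$, and let $s$ be the largest index with $H_s(P_\bullet)\neq0$. This module is finite dimensional, so it contains a shift of $k$. The functor $\Tor_4^A(-,k)$ is left exact and does not kill $k$. Hence
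$$H_{s+4}(P_\bullet\otimes_Ak)\cong\Tor_4^A(H_s(P_\bullet),k)\neq0.$$
As $P_\bullet$ has length four, $s=0$.
\end{proof}

For the rest of the section, $B$ is as in Theorem \ref{thm0.1}. The next lemma is a graded version of a standard fact about maximal orders; for graded Brauer groups see \cite{HW}.

\begin{lemma}
\label{lem4.2}
There is a reflexive graded $A$-module $M$ with $B\cong\End_A(M)$ as graded $Z$-algebras. If $B$ is a domain, then $M$ has rank one.
\end{lemma}

\begin{proof}
Let $F$ be the graded field obtained by inverting the nonzero homogeneous elements of $Z$. Then $Q=A\otimes_ZF$. Put $B_F=B\otimes_ZF$ and $\Omega=B_F\otimes_FQ^{op}$. By hypothesis $\Omega\otimes_FK$ is a matrix algebra over $K$. So $\Omega$ is prime and finite over $F$, and hence is graded simple artinian. By the graded Wedderburn theorem, $\Omega=\End_\Gamma(N)$ for a graded division $F$-algebra $\Gamma$ and a graded $\Gamma$-module $N$. The algebra $\Gamma\otimes_FK$ is a finite dimensional domain that is Morita equivalent to $K$. Thus $\Gamma=F$.

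So $N$ is a graded $(B_F,Q)$-bimodule. The map $B_F\to\End_Q(N)$ becomes bijective over $K$, by the double centralizer theorem. It is therefore bijective, because graded $F$-modules are free. If $B$ is a domain, it follows that $N$ has rank one over $Q$.

Let $M_0$ be the $(B,A)$-bimodule generated by a homogeneous $F$-basis of $N$. It is finite over $Z$. Let $M\subset N$ be its double dual over $A$. Then $B\subset\End_A(M)\subset B_F$, and $\End_A(M)$ is finite over $Z$. Since $B$ is a maximal order, $B=\End_A(M)$.
\end{proof}

The depth count below is the one used for crepant resolutions in dimension three \cite{IW}.

\begin{lemma}
\label{lem4.3}
For $M$ as in Lemma \ref{lem4.2}, the space $\Ext^1_A(M,M)$ is finite dimensional.
\end{lemma}

\begin{proof}
Put $X=\Ext^1_A(M,M)$. It is a finitely generated graded $S$-module, of dimension at most one by Lemma \ref{lem2.4}(a). Suppose it has dimension one. Then $X_{\mathfrak p}$ is nonzero of finite length for some prime $\mathfrak p\subset S$ of height three.

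Choose an exact sequence $0\to L\to P\to M\to0$ with $P$ free. It gives exact sequences
$$0\to B\to\Hom_A(P,M)\to Y\to0,\qquad0\to Y\to\Hom_A(L,M)\to X\to0.$$
We compute depths over $S_{\mathfrak p}$. The module $M$ is the kernel of a map of free $A$-modules, so it has depth at least two by Lemma \ref{lem4.1}. As $B$ has depth three, $Y$ has depth at least two. The module $\Hom_A(L,M)$ is torsion-free over $S$, so its depth is positive. Hence $X_{\mathfrak p}$ has positive depth, a contradiction.
\end{proof}

\begin{lemma}
\label{lem4.4}
If $B$ has global dimension four, then it is generalized regular of dimension four.
\end{lemma}

\begin{proof}
Condition (a) of Definition \ref{def1.3} is clear. For (b) we may pass to a full corner of $B$. So assume that $B_0$ modulo its radical is $k^v$, with primitive orthogonal idempotents $e_1,\dots,e_v$ and simple modules $T_1,\dots,T_v$.

Let $X$ be a nonzero finitely generated graded $B$-module that is free over $S$. Tensoring a minimal projective resolution of $X$ with the Koszul complex on the $z_i$ gives a minimal resolution of $X/X(z_1,\dots,z_4)$, which is four steps longer. Since $B$ has global dimension four, $X$ is projective.

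This applies to $\omega_i=\Hom_S(Be_i,S)$. Like the $Be_i$, these modules are indecomposable and pairwise non-isomorphic, even after shifts. So, up to order and shifts, they are $e_1B,\dots,e_vB$. By adjunction,
$$\Ext^a_B(T_j,\omega_i)\cong\Ext^a_S(T_je_i,S).$$
The right side is one-dimensional if $a=4$ and $i=j$, and is zero otherwise. Summing over $i$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
Write $B=\End_A(M)$ as in Lemma \ref{lem4.2}. By Lemma \ref{lem4.3}, $\Ext^1_A(M,M)$ is finite dimensional.

(a) Here $M$ has rank one and $B_0=k$. By Lemma \ref{lem2.4}(c), the power series $f(t)=p(t)H_B(t)$ is a polynomial. It satisfies $f(0)=1$, and $f(t)=1+O(x^2)$ by Lemma \ref{lem2.4}(b). We show that $f$ is constant.

Let $\omega=\Hom_S(B,S)(-\sum\deg z_i)$. Since $B$ is free over $S$, we have $H_\omega(t)=H_B(1/t)$ as rational functions. Therefore
\begin{equation}
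\label{E4.4.1}
H_\omega(t)=t^\ell f(1/t)H_A(t).
\tag{E4.4.1}
\end{equation}
The $B$-module $\omega$ is torsion-free, since it is torsion-free over $S$ and $B$ is a domain finite over $S$. So if $\omega_j\neq0$, then $t^jH_B(t)\leq H_\omega(t)$ on $(0,1)$. By \eqref{E4.4.1} this says $t^jf(t)\leq t^\ell f(1/t)$, that is,
$$1-jx\leq1-\ell x+O(x^2).$$
Hence $j\geq\ell$. But \eqref{E4.4.1} shows that the lowest degree of $\omega$ is $\ell-\deg f$. So $f=1$ and $H_B=H_A$. Now $\Delta(M)=0$ by Lemma \ref{lem2.4}(b), and $M$ is free by Proposition \ref{prop2.3}. Thus $B\cong A$.

(b) By Lemma \ref{lem4.4} and Theorem \ref{thm0.2}(b), $M$ is free. Its generators all have the same degree, because $B$ is $\NN$-graded. Thus $B\cong M_n(A)$.

(c) Use the given isomorphism to regard $A'$ as a graded $Z$-algebra. It is a domain and a maximal order of class $\alpha$. It is Cohen-Macaulay over $Z$, by Lemma \ref{lem4.1} applied to $A'$. Now apply (a).
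\end{proof}

\section{Consequences}

Let $A$, $Z$ and $\alpha$ be as in Section 4. We write $\Aut$ for groups of graded automorphisms, $\Aut(Z,\alpha)$ for the stabilizer of $\alpha$ in $\Aut(Z)$, and $\Aut_Z(A)$ for the automorphisms of $A$ that fix $Z$ pointwise.

\begin{corollary}
\label{cor5.1}
\begin{enumerate}
\item
Restriction to the center gives an exact sequence
$$1\to\Aut_Z(A)\to\Aut(A)\to\Aut(Z,\alpha)\to1.$$
\item
$A$ has a graded anti-automorphism fixing $Z$ pointwise if and only if $2\alpha=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
An automorphism of $A$ restricts to an automorphism of $Z$ that preserves $\alpha$. Surjectivity in (a) is Theorem \ref{thm0.1}(c) with $A'=A$. For (b), take $A'=A^{op}$, whose class is $-\alpha$.
\end{proof}

\begin{remark}
\label{rem5.2}
The Brauer class cannot be left out of Theorem \ref{thm0.1}(c). Let $\zeta$ be a primitive fifth root of unity. For $q=\zeta$ and $q=\zeta^2$, the algebras
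$$k\langle y_1,y_2\rangle/(y_2y_1-qy_1y_2)\otimes k[y_3,y_4]$$
both have center $k[y_1^5,y_2^5,y_3,y_4]$. They are not isomorphic as graded algebras, since factoring out the central elements of degree one leaves non-isomorphic quantum planes.

Maximality alone does not give the conclusion of Theorem \ref{thm0.1}(b), even for the commutative polynomial ring. If $M$ is the second syzygy of $k$ over that ring, then $\End(M)$ is an $\NN$-graded maximal order of trivial class which is not a matrix ring over its center.
\end{remark}

\begin{remark}
\label{rem5.3}
Dimension four is essential in the proof of Lemma \ref{lem2.1}, where a third syzygy has projective dimension at most one. In dimension five the function $\varphi$ of Proposition \ref{prop2.3} can take negative values. For example, the module of sections of $\Omega^2_{\PP^4}$ is semistable and has $q_M=10t^3-5t^4+t^5$, which gives $\varphi(4)=-1$. So question (c) of the introduction needs a different argument.
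\end{remark}

\end{document}
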